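\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Me}{M_{\mathrm{eff}}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}
\title{Attainable Limits of Quantum Multiple Phase Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely $d$ completely unknown phases can be estimated from $M$ trials of $N$ photons each. The quantum Cram\'er-Rao value $d(1+\sqrt d)^2/4MN^2$ of Humphreys \emph{et al.} becomes an attainable error once $M$ is reduced by a number of trials of order $d$, however large $N$ is. For $N\ge2$ a reduction of this order is unavoidable, even with feedback. For $M\ll d\ll MN$ the optimal error is $1.8936\ldots\times d^3/(MN)^2$, which closes the gap between the known bounds $1.89$ and $2$ on the constant of the multiphase Heisenberg limit. If every trial must use the same probe, the number of lost trials grows as $\ln M$, and we find its exact coefficient.
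\end{abstract}
\maketitle

\emph{Introduction-} Entangled light can measure an optical phase more precisely than classical light of the same energy~\cite{GLM}. In imaging, where the illumination that a sample tolerates is often the limiting resource, there is one phase for every pixel. One must then ask how the precision depends on the number of phases~\cite{Review}.

Humphreys, Barbieri, Datta and Walmsley~\cite{HBDW} modelled this problem by an interferometer with $d$ unknown phases and one reference arm. For $M$ trials with $N$ photons each, they found a probe whose quantum Cram\'er-Rao bound (QCRB) on the total variance is
\begin{equation}\label{eq:Q}
Q=\frac{d(1+\sqrt d)^2}{4MN^2}.
\end{equation}
Later work characterised the measurements that saturate this bound locally~\cite{Pezze} and re-examined the comparison with separate estimation~\cite{Knott,GD1}. Equation~\eqref{eq:Q} is, however, a local and asymptotic statement. It refers to $M\to\infty$ at fixed $d$ and $N$, and the probe cannot distinguish phases that differ by $2\pi/N$.

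The closest results on the error that can really be attained are those of G\'orecki and Demkowicz-Dobrza\'nski~\cite{GD1,GD2}. For one trial, $N\to\infty$ and large $d$, they showed that it is $c\,d^3/N^2$ with $1.89\le c\le2$. They inferred that Eq.~\eqref{eq:Q} requires $M$ to grow at least linearly with $d$. They left open the value of $c$, the number of trials that suffices, and the dependence of that number on $N$. For a single phase, the approach to the QCRB has been studied numerically~\cite{Rubio}, protocols with bounded entanglement have been analysed~\cite{BG}, and the trade-off between $M$ and $N$ is known up to constant factors~\cite{AGK}.

In this Letter we settle these three questions with bounds that hold at finite $d$, $N$ and $M$. They give the leading constant of the optimal error for both $M\gg d$ and $M\ll d\ll MN$, and its order of magnitude everywhere. We also find the exact first correction to Eq.~\eqref{eq:Q} for a repeated probe.\\

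\emph{Phase imaging without prior knowledge-} The modes are labelled $0,\dots,d$, with mode $0$ as the reference. In one trial an $N$-photon probe, possibly entangled with a fresh ancilla, undergoes $U_{\bt}=\exp(i\sum_{m=1}^d\theta_m\hat N_m)$. The outputs may be stored and processed jointly. Each probe may depend on the results of earlier measurements, but is not entangled with the stored outputs.

The phases can lie anywhere on the circle, so we use the usual periodic form of the total variance~\cite{Holevo},
\begin{equation}\label{eq:cost}
|\Delta\bt|^2=\sup_{\bt}\sum_{m=1}^d\E_{\bt}\!\left[4\sin^2\frac{\tilde\theta_m-\theta_m}{2}\right].
\end{equation}
The estimates $\tilde\theta_m$ need not be unbiased. Let $V$ be the infimum of $|\Delta\bt|^2$ over all protocols with $M$ trials. We define the effective number of trials $\Me$ by
\begin{equation}\label{eq:Meff}
V=\frac{d(1+\sqrt d)^2}{4\Me N^2},
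\end{equation}
so that $M-\Me$ counts the trials lost relative to the QCRB. All our lower bounds on the error also hold when the supremum in Eq.~\eqref{eq:cost} is replaced by a uniform average.

For pure probes fixed in advance, let $\vv S=(S_1,\dots,S_d)$ be the photon numbers in the phase modes, summed over the trials, and let $P$ be its distribution. Such probes achieve the error
\begin{equation}\label{eq:E}
\cE(\vv S)=\sum_{m=1}^d\sum_{\vv n\in\mathbb Z^d}\left(\sqrt{P(\vv n+\vv e_m)}-\sqrt{P(\vv n)}\right)^2,
\end{equation}
where $\vv e_m$ is a unit vector (Supplementary Information Section~I). The QCRB rewards only the width of $P$, whereas Eq.~\eqref{eq:E} also requires $P$ to be smooth.\\

\emph{Optimal probe states-} We begin with many trials. Write $\ket l$ for the state with all $N$ photons in mode $l$. The probe of Ref.~\cite{HBDW} is
\begin{equation}\label{eq:psis}
\ket{\psi_s}=\sum_{l=0}^d\sqrt{p_l}\ket l,\quad p_0=\frac1{1+\sqrt d},\quad p_{m}=\frac{p_0}{\sqrt d},
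\end{equation}
where $m=1,\dots,d$. Its copies give $\vv S=N\vv K$ with $\vv K$ multinomial. This distribution is a comb, and for $N\ge2$ it has $\cE=2d$, the error of a random guess.

Auxiliary probes are the standard cure for such an ambiguity, usually as a cascade of N00N states of about $\log_2N$ different sizes~\cite{Higgins,BG}. We use three auxiliary trials per phase, whatever $N$ and $M$ are. For each $m$ we send into modes $0$ and $m$ two copies of $\ket{\phi}$ and one of $\ket{\phi'}$, where
\begin{equation}\label{eq:flat}
\begin{split}
\ket{\phi}&=\frac1{\sqrt N}\sum_{n=0}^{N-1}\ket{N-n,n},\\
\ket{\phi'}&=\frac1{\sqrt N}\sum_{n=0}^{N}\sqrt{\omega_n}\ket{N-n,n},
\end{split}
\end{equation}
with $\omega_0=\omega_N=1/2$ and $\omega_n=1$ otherwise. These trials add a random vector $\vv W$ to $\vv S$, which fills in the comb with a quadratic spline. We prove in Section~II that, for every finitely supported $\vv K$,
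\begin{equation}\label{eq:amp}
\cE(N\vv K+\vv W)\le\cE(\vv K)/N^2 .
\end{equation}
The whole Heisenberg factor $N^2$ is gained, with no additional term for choosing a wrong fringe.

Using $\ket{\psi_s}$ in the other $M-3d$ trials gives the upper half of our main result. For all $d\ge1$, $N\ge2$ and $M>10(1+\sqrt d)^2$,
\begin{equation}\label{eq:main}
\frac{(1+\sqrt d)^2}{100}\le M-\Me\le10\,(1+\sqrt d)^2 .
\end{equation}
The upper bound needs no feedback and also holds for $N=1$. The lower bound, proved in Section~III, covers arbitrary feedback. It arises because telling fringes apart requires amplitude on partly occupied modes, and this amplitude costs photon-number variance. The same section gives an exact criterion. Along any sequence of $(d,N,M)$ for which the variance per phase $Q/d$ tends to zero,
\begin{equation}\label{eq:iff}
V/Q\to1\quad\Longleftrightarrow\quad M/d\to\infty .
\end{equation}
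No factor of $\ln d$ or $\ln N$ is needed.

With few trials the best probes are different. Let $-a=-2.3381\ldots$ be the first zero of the Airy function $\mathrm{Ai}$, and put $c_A=4a^3/27=1.8936\ldots$. This constant governs single-phase estimation at fixed mean photon number~\cite{Summy,Berry}, and it is the lower bound on $c$ in Ref.~\cite{GD1}. In Section~IV we show that, for all $N$ and all $M\le d$,
\begin{equation}\label{eq:few}
\begin{split}
V&\ge\left(1-\frac5d\right)\frac{c_A\,d\,(1+d^{2/3})^3}{(MN+3d)^2},\\
V&\le\frac{c_A\,d\,(1+\lceil d/M\rceil^{2/3})^3}{(N+1)^2}.
\end{split}
\end{equation}
Hence $V\sim c_Ad^3/(MN)^2$ whenever $M/d\to0$ and $MN/d\to\infty$. The lower bound allows entanglement between trials, which therefore brings no gain at leading order in this regime. For a single trial,
\begin{equation}\label{eq:one}
V=\frac{c_A\,d\,(1+d^{2/3})^3}{N^2}\left[1+\cO\!\left(\frac1d+\frac dN\right)\right].
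\end{equation}
This proves $c=c_A$. For $N\to\infty$ it also gives the next term, a relative correction $3d^{-2/3}$ due to the reference arm. The probe is a discretised product of Airy profiles, one for each mode, with the reference profile $d^{1/3}$ times wider than the others. Separate estimation with $N/d$ photons per phase costs $\pi^2d^3/N^2$~\cite{GD1}, so the limiting gain from simultaneous estimation is exactly $\pi^2/c_A=5.21\ldots$.

Together these bounds give, for all $d$, $N$ and $M$ and up to absolute constant factors,
\begin{equation}\label{eq:order}
V\asymp\min\left\{d,\ \frac{d^2}{MN^2}+\frac{d^3}{M^2N^2}\right\}.
\end{equation}
The $\cO(d)$ advantage of Ref.~\cite{HBDW} was measured against separate interferometers that each receive $N/d\ge1$ photons in every trial. By Eq.~\eqref{eq:order} for a single phase, their total error is of order $d^3/MN^2$. The attainable advantage over that benchmark is therefore of order $\min(M,d)$. If separate estimation may instead devote whole trials to one phase, only a constant advantage remains~\cite{GD1}.\\

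\emph{Optimal measurements-} Let $\ket{\xi_{\vv n}}$ be the normalised component of the joint probe with $\vv S=\vv n$. The error~\eqref{eq:E} is attained by the covariant measurement~\cite{Holevo,Macchiavello} with vectors
\begin{equation}\label{eq:povm}
|\tilde{\bt}\rangle=(2\pi)^{-d/2}\sum_{\vv n:\,P(\vv n)>0}e^{i\vv n\cdot\tilde{\bt}}\ket{\xi_{\vv n}}.
\end{equation}
It does not depend on the true phases, but it acts jointly on all trials.

Quantum memory is not needed to reach the QCRB at leading order. In Section~V we give a two-stage protocol that measures every trial separately. Once $M/d$ exceeds an absolute constant, it achieves
\begin{equation}\label{eq:local}
|\Delta\bt|^2\le Q\left[1+\cO\big(\sqrt{d/M}\big)\right],
\end{equation}
with an implied constant independent of $d$ and $N$. The criterion~\eqref{eq:iff} is thus unchanged for such protocols.\\

\emph{Repeated probes-} An experiment may be limited to one source, so that every trial uses the same state. This is the setting of Ref.~\cite{HBDW}. Let $V_{\rm rep}$ be the optimal error under this restriction, with joint measurements allowed and the state chosen according to $M$. For fixed $d\ge1$ and $N\ge2$, we show in Section~VI that as $M\to\infty$
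\begin{equation}\label{eq:rep}
V_{\rm rep}=\frac{d(1+\sqrt d)^2}{4N^2\,[M-\Gamma\ln M+\cO(1)]},
\end{equation}
where
\begin{equation}\label{eq:Gamma}
\Gamma=\frac16\left(1-\frac1{N^2}\right)\left(d+1+\frac2{\sqrt d}\right).
\end{equation}
A probe that attains this is $\ket{\psi_s}$ with a weight $(d+1)\ln M/2M$ spread evenly over configurations that share the photons between two modes. The loss is unbounded in $M$, in contrast to Eq.~\eqref{eq:main}. Changing the probe in just $3d$ trials therefore beats every repeated probe when $M$ is large.\\

\emph{Conclusions-} The QCRB for multiple phases is attainable without prior knowledge exactly when there are many more trials than phases, and reaching it costs of order $d$ trials. With many fewer trials than phases, the error is set by the Airy constant. In the window where $M$ is comparable to $d$ we have determined only the order of the error, and we have not optimised the constants in Eq.~\eqref{eq:main}. Our analysis assumes lossless propagation and arbitrary state preparation and measurement.

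\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Information}

The index $m$ runs over $1,\dots,d$ and the index $l$ over $0,\dots,d$. We write $\cE_m$ for the $m$th term of Eq.~\eqref{eq:E}, and set
\[
\mu=p_0^2M=\frac{d}{4N^2Q},\qquad \nu=p_0^2\Me=\frac{d}{4N^2V}.
\]
Note that $M/4d\le\mu\le M/d$. Equation~\eqref{eq:main} says that $1/100\le\mu-\nu\le10$ when $\mu>10$.

\section*{I. Error of a photon-number distribution}

The two facts in this section are standard~\cite{Holevo,vanDam,GD1}. First, under the measurement~\eqref{eq:povm} the error $\bm\delta=\tilde{\bt}-\bt$ has density $(2\pi)^{-d}|\sum_{\vv n}\sqrt{P(\vv n)}e^{-i\vv n\cdot\bm\delta}|^2$ for every $\bt$. Since $4\sin^2(\delta_m/2)=|e^{i\delta_m}-1|^2$, Parseval's identity gives Eq.~\eqref{eq:E}.

Second, consider any protocol, even one with entanglement between trials. Purify all its operations, so that the estimates $\tilde\theta_m$ become commuting observables. The final state has the form $\Psi_{\bt}=\sum_{\vv n}e^{i\vv n\cdot\bt}v_{\vv n}$, where $n_m\ge0$ and $\sum_mn_m\le MN$. Averaging over uniform $\bt$ gives $\sum_{\vv n}\|v_{\vv n}\|^2=1$ and
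\begin{equation}\label{eq:conv}
\int\frac{d\bt}{(2\pi)^d}\big\|(e^{i\tilde\theta_m}-e^{i\theta_m})\Psi_{\bt}\big\|^2=\sum_{\vv n}\big\|e^{i\tilde\theta_m}v_{\vv n+\vv e_m}-v_{\vv n}\big\|^2\ge\sum_{\vv n}\big(\|v_{\vv n+\vv e_m}\|-\|v_{\vv n}\|\big)^2 .
\end{equation}
The error is therefore at least the value of $\cE$ for the distribution $P(\vv n)=\|v_{\vv n}\|^2$. The form of $\Psi_{\bt}$ also shows that, for uniform $\bt$, the distribution of $\delta_m$ has finitely many nonzero Fourier coefficients. In particular it has a density.

\section*{II. Attaining the QCRB with three auxiliary trials per phase}

\emph{A smoothing inequality.} Let $b$ be the density of a sum of three independent uniform variables on $[0,1]$. For $0\le u\le1$,
\[
b(u)=\tfrac12u^2,\qquad b(1+u)=\tfrac12+u-u^2,\qquad b(2+u)=\tfrac12(1-u)^2 .
\]
Let $\vv K$ have a finitely supported distribution $\pi$ on $\mathbb Z^d$, and put $\rho(\vv x)=\sum_{\vv k}\pi(\vv k)\prod_mb(x_m-k_m)$. This density has a Lipschitz gradient, so $\sqrt\rho$ is Lipschitz. We claim that
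\begin{equation}\label{eq:smooth}
\int|\nabla\sqrt\rho|^2\,d\vv x\le\cE(\vv K).
\end{equation}

Take $d=1$ first. The argument will not use the normalisation of $\pi$. Put $\ell_k(y)=\frac{1-y}2\pi_k+\frac{1+y}2\pi_{k+1}$. At $x=k+1+u$,
\[
\rho=(1-u)\,\ell_{k-1}(u)+u\,\ell_k(u-1),\qquad\rho'=(1-u)(\pi_k-\pi_{k-1})+u(\pi_{k+1}-\pi_k).
\]
The function $(x,y)\mapsto x^2/y$ is convex for $y\ge0$, with $0/0=0$. Hence, with $r_k=(\pi_{k+1}-\pi_k)/(\pi_{k+1}+\pi_k)$,
\[
\int\frac{\rho'^2}{4\rho}\le\sum_k\frac{(\pi_{k+1}-\pi_k)^2}4\int_{-1}^1\frac{1-|y|}{\ell_k(y)}\,dy=\sum_k(\pi_k+\pi_{k+1})\sum_{j\ge1}\frac1{2j}\,\frac{r_k^{2j}}{2j-1}.
\]
Here we wrote $\ell_k(y)=\frac12(\pi_k+\pi_{k+1})(1+r_ky)$ and expanded in $r_k$. On the other hand,
\[
(\sqrt{\pi_{k+1}}-\sqrt{\pi_k})^2=(\pi_k+\pi_{k+1})\Big(1-\sqrt{1-r_k^2}\Big)=(\pi_k+\pi_{k+1})\sum_{j\ge1}\frac1{4^j}\binom{2j}{j}\frac{r_k^{2j}}{2j-1}.
\]
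Since $\binom{2j}j\ge4^j/2j$, comparing the series proves Eq.~\eqref{eq:smooth} for $d=1$.

For general $d$, fix $m$ and let $\vv k'$ collect the other coordinates of $\vv k$. Then
\[
\rho(\vv x)=\sum_{\vv k'}\rho_{\vv k'}(x_m)\prod_{m'\ne m}b(x_{m'}-k_{m'}),
\]
where $\rho_{\vv k'}$ is the one-dimensional smoothing of $\pi(\cdot,\vv k')$. The function $x^2/y$ is convex and homogeneous of degree one, hence subadditive. It follows that $\int(\partial_m\rho)^2/4\rho\le\sum_{\vv k'}\int\rho_{\vv k'}'^2/4\rho_{\vv k'}\le\cE_m(\vv K)$, as claimed.

\emph{Proof of Eq.~\eqref{eq:amp}.} Two copies of $\ket\phi$ put $n$ photons in mode $m$ with probability $N^{-1}\Lambda((n+1)/N)$, where $\Lambda$ is the triangular density on $[0,2]$. Convolution with the weights $\omega_n/N$ of $\ket{\phi'}$ is the trapezoidal rule for $b(x)=\int_0^1\Lambda(x-y)\,dy$. The rule is exact because $\Lambda$ is linear between grid points. Thus the $W_m$ are independent and
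\[
\Pr[W_m=n]=N^{-1}\,b\big((n+1)/N\big).
\]
For $d=1$, the variable $NK+W$ takes the value $n$ with probability $N^{-1}\rho((n+1)/N)$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:smooth} give
\[
\cE(NK+W)=\frac1N\sum_n\bigg(\int_{n/N}^{(n+1)/N}(\sqrt\rho)'\,dx\bigg)^2\le\frac1{N^2}\int\big((\sqrt\rho)'\big)^2\le\frac{\cE(K)}{N^2}.
\]
The function $(\sqrt x-\sqrt y)^2$ is also convex and homogeneous of degree one. The same decomposition over $\vv k'$ therefore gives the result for all $d$.

\emph{The multinomial distribution.} Let $(K_0,\dots,K_d)$ be multinomial with $L=M-3d$ draws and probabilities $p_l$. Put $x=1/Lp_m$, $y=1/Lp_0$ and $s=x+y=(1+\sqrt d)^2/L$. If $\mu>10$, then $1/s\ge\mu-3>7$.

The sum $\cE_m(\vv K)$ runs over pairs of probabilities $(\pi,\pi')$, where the second configuration arises from the first by moving one count from mode $0$ to mode $m$. The pairs with one vanishing member contribute
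\[
z=\Pr[K_m=0]+\Pr[K_0=0]\le e^{-1/x}+e^{-1/y}\le4e^{-2}s^2 .
\]
Over the pairs with both members positive, $\sum(\pi+\pi')=2-z$. For these pairs we use
\[
(\sqrt{\pi'}-\sqrt\pi)^2\le\tfrac18\left(\pi'^2/\pi+\pi^2/\pi'-\pi-\pi'\right),
\]
which follows from $(\sqrt\pi+\sqrt{\pi'})^2\ge8\pi\pi'/(\pi+\pi')$. The ratio of neighbouring multinomial probabilities gives
\[
\sum\frac{\pi'^2}\pi=\frac yx\,\E\left[\frac{K_0+1}{K_m};\,K_m\ge1\right].
\]
For $k\ge1$,
\[
\frac1k\le\frac1{k+1}+\frac1{(k+1)(k+2)}+\frac8{(k+1)(k+2)(k+3)}.
\]
Absorbing the factors into the multinomial coefficient shows that
\[
\E\frac1{(K_m+1)\cdots(K_m+j)}\le x^j,\qquad\E\frac{K_0}{(K_m+1)\cdots(K_m+j)}\le\frac{x^j}y .
\]
Hence $\sum\pi'^2/\pi\le(1+y)(1+x+8x^2)$. By symmetry, $\sum\pi^2/\pi'\le(1+x)(1+y+8y^2)$. For $s\le1$ these two bounds sum to at most $2+2s+8s^2$, so
\[
\cE_m(\vv K)\le\frac s4+s^2+\frac98z\le\frac s4(1+7s)\le\frac1{4(1/s-7)}\le\frac1{4(\mu-10)}.
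\]
With Eq.~\eqref{eq:amp} this gives $V\le d/[4N^2(\mu-10)]$ for every $N\ge1$, which is the upper bound in Eq.~\eqref{eq:main}.

\section*{III. Lower bound for protocols with feedback}

Fix a protocol and let $\bt$ be uniform. Let $g_m^2$ be the density of $\delta_m$ on the circle, with $g_m\ge0$. For integers $j\ge1$ define
\[
C_m^{(j)}=\E\left[4\sin^2(j\delta_m/2)\right],\qquad C_m=C_m^{(1)},\qquad B_m(s)=\int g_m(\delta)\,g_m(\delta-s)\,d\delta .
\]
Let $\vv X=(X_0,\dots,X_d)$ be distributed as the photon numbers of the probe, averaged over the $M$ trials, the feedback outcomes and $\bt$. We bound the overlap $B_m$ from both sides. Overlaps at finite shifts also underlie the Ziv-Zakai bounds~\cite{Tsang}, and a trial-by-trial accounting of distinguishability is used in Ref.~\cite{AGK}.

\emph{The probes keep the overlap large.} For all $\vv t\in\mathbb R^{d+1}$,
\begin{equation}\label{eq:fid}
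1-B_m(t_m-t_0)\le M\,\E[1-\cos(\vv t\cdot\vv X)].
\end{equation}
To see this, run the protocol at $\bt$ and at $\bt'$, where $\theta'_{m'}=\theta_{m'}+t_{m'}-t_0$ for each $m'$. Follow the fidelity $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$ between the two runs. It starts at $1$ and does not decrease under operations that are independent of the phases.

Before a trial the state is $\bigoplus_c\sigma_c(\bt)$, where the classical record $c$ selects the probe $\psi_c$. We may take $\psi_c$ pure by enlarging the ancilla, and sums over continuous records are to be read as integrals. Fidelity adds over blocks, multiplies over tensor factors, and satisfies $F(\sigma,\sigma')\le\frac12(\mathrm{Tr}\,\sigma+\mathrm{Tr}\,\sigma')$. The trial therefore lowers it by at most
\[
\sum_c\tfrac12\big(\Pr[c|\bt]+\Pr[c|\bt']\big)\big(1-|\bra{\psi_c}U_{\bt'-\bt}\ket{\psi_c}|\big).
\]
Since $\sum_lX_l=N$, the modulus equals $|\E_ce^{i\vv t\cdot\vv X}|\ge\E_c\cos(\vv t\cdot\vv X)$, where $\E_c$ refers to $\psi_c$. Now sum over the trials and average over $\bt$, noting that $\bt'$ is also uniform. The mean final fidelity is at least $1-M\E[1-\cos(\vv t\cdot\vv X)]$. After averaging, $\tilde\theta_m-\theta_m$ has density $g_m^2$ in the first run, and the same density shifted by $t_m-t_0$ in the second. Monotonicity and joint concavity of the fidelity give Eq.~\eqref{eq:fid}.

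\emph{Precision forces the overlap to be small.} For all $s$ and $j$,
\begin{equation}\label{eq:two}
B_m(s)^2\left[1+\left(\frac1{C_m^{(j)}}-\frac34\right)\sin^2\frac{js}2\right]\le1 .
\end{equation}
This is a circular form of a known bound on the Hellinger distance~\cite{Nishiyama}. Drop the index $m$, and put $g_s=g(\cdot-s)$, $B=B(s)$, $z=e^{ij\delta}$ and $\zeta=\int zg^2$. Then
\[
\zeta(e^{ijs}-1)B=\int(z-\zeta)\,g\,(g_s-Bg)-\int(z-\zeta e^{ijs})\,g_s\,(g-Bg_s).
\]
By Cauchy-Schwarz, each integral has modulus at most $\sqrt{1-|\zeta|^2}\sqrt{1-B^2}$. This gives Eq.~\eqref{eq:two} with $|\zeta|^2/(1-|\zeta|^2)$ in place of $1/C-3/4$, where $C=C^{(j)}$. If $C\le2$, then $|\zeta|\ge1-C/2$ and
\[
\frac{|\zeta|^2}{1-|\zeta|^2}\ge\frac1{C(1-C/4)}-1\ge\frac1C-\frac34 .
\]
If $C>2$, then $1/C-3/4<0$ and there is nothing to prove.

\emph{Small shifts.} Take $t_m=\sqrt d\,p_0s$, $t_0=-p_0s$ and all other $t_l=0$, so that $t_m-t_0=s$. Comparing Eqs.~\eqref{eq:fid} and \eqref{eq:two} at order $s^2$ gives
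\begin{equation}\label{eq:tau}
\frac{j^2}4\left(\frac1{C_m^{(j)}}-\frac34\right)\le\tau_m\equiv\mu\,\E\big(\sqrt d\,X_m-X_0\big)^2 .
\end{equation}
Expanding the square and using $\sum_lX_l=N$, we find
\begin{equation}\label{eq:taubar}
\frac1d\sum_m\tau_m=\mu\Big(N^2-\sum_lw_l\,\E[X_l(N-X_l)]\Big),\qquad w_0=1+\frac2{\sqrt d},\quad w_m=1 .
\end{equation}
Taking $j=1$ and using the convexity of $1/C$, we obtain for every $N\ge1$
\begin{equation}\label{eq:weak}
\nu\le\mu+\frac3{16N^2}.
\end{equation}

\emph{Shifts by whole fringes.} Let $N\ge2$ and $\gamma=(1-N^{-2})/6$, so that $\Gamma=\gamma\sum_lw_l$. For $x\in\{0,\dots,N\}$, Parseval's identity for the indicator of $x$ consecutive residues modulo $N$ reads
\[
x(N-x)=\sum_{k=1}^{N-1}\frac{1-\cos(2\pi kx/N)}{2\sin^2(\pi k/N)}.
\]
The weights $1/[2\sin^2(\pi k/N)]$ sum to $(N^2-1)/6=\gamma N^2$. Thus
\[
\kappa_l\equiv\frac{M\,\E[X_l(N-X_l)]}{\gamma N^2}
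\]
is a weighted average over $k$ of $M\E[1-\cos(2\pi kX_l/N)]$. Equation~\eqref{eq:taubar} becomes
\begin{equation}\label{eq:budget}
\frac1d\sum_m\tau_m=N^2p_0^2\Big(M-\gamma\sum_lw_l\kappa_l\Big).
\end{equation}

Let $\beta_m=\max_{1\le k<N}B_m(2\pi k/N)$. Apply Eq.~\eqref{eq:fid} with a single nonzero entry, $t_m$ or $t_0$, equal to $2\pi k/N$. This gives $\kappa_m\ge1-\beta_m$ and $\kappa_0\ge1-\beta_m$ for every $m$. Hence $\gamma\sum_lw_l\kappa_l\ge\Gamma(1-d^{-1}\sum_m\beta_m)$. Since $\sin(\pi k/N)\ge2/N$, Eq.~\eqref{eq:two} gives
\[
\beta_m\le\left(1-\frac3{N^2}+\frac4{N^2C_m}\right)^{-1/2}.
\]
(For $C_m>4/3$ this holds because $\beta_m\le1$.) The right-hand side is concave and increasing in $C_m$, while $1/C_m$ is convex and decreasing. Insert these bounds into Eqs.~\eqref{eq:tau} and \eqref{eq:budget} with $j=1$. Jensen's inequality lets us replace every $C_m$ by $|\Delta\bt|^2/d$. Taking the infimum over protocols yields
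\begin{equation}\label{eq:strong}
\mu-\nu\ge p_0^2\Gamma\left[1-\left(1+16\nu-\frac3{N^2}\right)^{-1/2}\right]-\frac3{16N^2}.
\end{equation}
Here
\[
p_0^2\Gamma=\gamma\left[1-\frac{2(\sqrt d-1)}{d+\sqrt d}\right]\ge\frac{4\sqrt2-5}8>0.08 .
\]
If $\nu\ge1$, Eq.~\eqref{eq:strong} gives $\mu-\nu\ge0.08\times\frac34-\frac3{64}>\frac1{100}$. If $\nu<1$ and $\mu>10$, the same conclusion is immediate. This completes the proof of Eq.~\eqref{eq:main}.

\emph{Proof of Eq.~\eqref{eq:iff}.} We have $V/Q=\mu/\nu$, and $Q/d\to0$ means $N^2\mu\to\infty$. If $\mu\to\infty$, then $\mu-10\le\nu\le\mu+3/16$ gives $\mu/\nu\to1$. Conversely, suppose that $\mu/\nu\to1$ while $\mu$ is bounded along a subsequence. Along it, $\nu$ is bounded, $N\to\infty$ and $N^2\nu\to\infty$. Dividing Eq.~\eqref{eq:strong} by $\nu$ gives
\[
\frac\mu\nu-1\ge0.08\,\frac{1-(1+15\nu)^{-1/2}}\nu-o(1).
\]
The fraction is bounded away from zero for bounded $\nu$, which is a contradiction.

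\section*{IV. Few trials and the Airy constant}

Let $\lambda_d$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ on the simplex $\Delta=\{\vv x:x_m>0,\ \sum_mx_m<1\}$. Reference~\cite{GD1} identified $\lambda_d/N^2$ as the single-trial limit for the ordinary squared error, and proved $c_Ad^3\le\lambda_d\le(2+o(1))d^3$. We show that
\begin{equation}\label{eq:lambda}
\frac{c_A\,(d+d^{1/3}-1/3)^3}{1+4/d}\le\lambda_d\le c_A\,(d+d^{1/3})^3=c_A\,d\,(1+d^{2/3})^3 .
\end{equation}
The left-hand side is at least $1-5/d$ times the right-hand side.

Let $f(x)\propto\mathrm{Ai}(x-a)$ be normalised on $(0,\infty)$. It is positive there and satisfies $-f''+xf=af$ with $f(0)=0$. The virial theorem gives $\int f'^2=a/3$ and $\int xf^2=2a/3$.

\emph{Upper bound on $\lambda_d$.} Put $h=d^{1/3}$ and define, on $(0,\infty)^{d+1}$,
\[
G(x_0,\dots,x_d)=h^{-1/2}f(x_0/h)\prod_mf(x_m).
\]
The slice $G_\ell(\vv x)=G(\ell-\sum_mx_m,\vv x)$ vanishes on the boundary of $\ell\Delta$, so $\|\nabla G_\ell\|^2\ge\lambda_d\ell^{-2}\|G_\ell\|^2$. The function $\ell\mapsto\|G_\ell\|^2$ is the probability density of $\sum_lx_l$ under $G^2$, and its mean is $2a(d+h)/3$. We integrate over $\ell$ and apply Jensen's inequality. The cross terms vanish because $\int ff'=0$, and so
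\[
\frac{da}3\,(1+h^{-2})=\sum_m\int\big[(\partial_m-\partial_0)G\big]^2=\int_0^\infty\|\nabla G_\ell\|^2\,d\ell\ge\frac{\lambda_d}{[2a(d+h)/3]^2}.
\]
This is the upper bound in Eq.~\eqref{eq:lambda}. The same averaging shows that at least one slice, rescaled to $\Delta$, has a Rayleigh quotient obeying that bound.

\emph{Lower bound on $\lambda_d$.} Put $\Omega=-f'/f$, so that $\Omega^2-\Omega'=x-a$. The Hadamard product of $\mathrm{Ai}$, whose zeros are $-a=a_1>a_2>\cdots$, gives $\Omega'(x)=\sum_j(x-a-a_j)^{-2}$. Hence $\Omega'(x)-x^{-2}$ decreases on $(0,\infty)$. Its limit at $0$ is $a/3$, because $f\propto x-ax^3/6+\cO(x^4)$. Therefore
\begin{equation}\label{eq:Om}
\Omega'(x)\le x^{-2}+a/3 .
\end{equation}

Let $u$ be real, smooth, normalised and compactly supported in $\ell\Delta$. Write $\langle\cdot\rangle$ for averages under $u^2$, and put $x_0=\ell-\sum_mx_m$ and $D=\sum_m\partial_m$. Integration by parts gives
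\[
\|(\partial_m+\Omega(x_m))u\|^2=\|\partial_mu\|^2+\langle x_m\rangle-a .
\]
Sum over $m$, use Cauchy-Schwarz, and integrate by parts once more:
\[
\|\nabla u\|^2+\ell-\langle x_0\rangle-da\ \ge\ \frac1d\Big\|\Big(D+\sum_m\Omega(x_m)\Big)u\Big\|^2\ \ge\ \frac1d\|Du\|^2-\frac1d\sum_m\langle\Omega'(x_m)\rangle .
\]
On a line parallel to $(1,\dots,1)$, parametrised by $x_0$, we have $D=-d\,\partial_{x_0}$. The operator $-d\,\partial_{x_0}^2+x_0$ on the half-line with a Dirichlet condition has ground energy $ad^{1/3}$. Hence $d^{-1}\|Du\|^2+\langle x_0\rangle\ge ad^{1/3}$. Equation~\eqref{eq:Om} and Hardy's inequality give $\langle\Omega'(x_m)\rangle\le4\|\partial_mu\|^2+a/3$. Altogether,
\[
(1+4/d)\,\|\nabla u\|^2+\ell\ge a\,(d+d^{1/3}-1/3).
\]
The infimum of $\|\nabla u\|^2$ is $\lambda_d/\ell^2$. Choosing $\ell$ equal to two thirds of the right-hand side proves the lower bound in Eq.~\eqref{eq:lambda}.

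\emph{Finite photon numbers.} Apply Eq.~\eqref{eq:smooth} to the distribution obtained from Eq.~\eqref{eq:conv}. The resulting function $\sqrt\rho$ is normalised, Lipschitz and zero outside $(MN+3d)\Delta$. Thus, for all $d$, $N$ and $M$,
\begin{equation}\label{eq:HL}
V\ge\frac{\lambda_d}{(MN+3d)^2}.
\end{equation}

Conversely, let $u$ be a normalised Dirichlet trial function on $(N+1)\Delta$, extended by zero. Let $\sqrt{P(\vv n)}$ be its $L^2$ norm on the cube $\vv n+[0,1)^d$. Then $P$ is supported on $n_m\ge0$, $\sum_mn_m\le N$, so it defines an $N$-photon probe. By the triangle inequality,
\[
\cE_m\le\|u(\cdot+\vv e_m)-u\|^2\le\|\partial_mu\|^2 .
\]
One trial therefore achieves the error $\lambda_d/(N+1)^2$. For $M\le d$, divide the phases into $M$ groups of size at most $\lceil d/M\rceil$ and spend one trial on each group. With Eqs.~\eqref{eq:lambda} and \eqref{eq:HL}, this proves Eqs.~\eqref{eq:few} and \eqref{eq:one}.

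\emph{Proof of Eq.~\eqref{eq:order}.} Equation~\eqref{eq:weak} gives $V\ge d/(4N^2\mu+3/4)$. Equations~\eqref{eq:lambda} and \eqref{eq:HL} give $V\ge c_Ad^3/[5(MN+3d)^2]$. The larger of these has the stated order. For the upper bound, guessing gives $V\le2d$. If $M\le d$, use Eq.~\eqref{eq:few}. If $d<M\le80d$, use it with only $d$ of the trials. If $M>80d$, then $\mu>20$ and Section~II gives $V\le2Q$.

\section*{V. Measuring one trial at a time}

We use the familiar scheme of a pilot estimate followed by a locally optimal measurement, and control it uniformly in $d$ and $N$. All constants in this section are absolute. We assume that $\mu$ is large and put $n=\lceil\sqrt\mu\rceil$.

\emph{Pilot estimates.} These use $3n$ trials per phase and follow the idea of Refs.~\cite{Higgins,BG}. First measure $n$ copies of $\ket\phi$ separately, each with the single-phase version of Eq.~\eqref{eq:povm}. The error of each result has density $\sin^2(N\delta/2)/[2\pi N\sin^2(\delta/2)]\le\pi/2N\delta^2$. Its modulus thus exceeds $t/2N$ with probability at most $2\pi/t$. As a coarse estimate, take the centre of a shortest arc that contains more than half of the results. If more than half lie within $t/2N$ of $\theta_m$, its error $\delta_c$ obeys $|\delta_c|\le t/N$. Hence
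\[
\Pr[N|\delta_c|>t]\le(8\pi/t)^{n/2}.
\]

Next let $N'=\lceil N/64\rceil$, and measure $n$ copies of $(\ket{N,0}+\ket{N-N',N'})/\sqrt2$ in each of two quadratures. By Hoeffding's inequality this estimates $N'\theta_m$ modulo $2\pi$ with an error $\delta_f$ that obeys $\Pr[|\delta_f|\ge t]\le4e^{-cnt^2}$ for some $c>0$. Among the $N'$ candidates for $\theta_m$, let the pilot $\theta_m^{\rm p}$ be the one nearest to the coarse estimate.

Put $\varphi_m=N(\theta_m-\theta_m^{\rm p})$, with the difference taken in $(-\pi,\pi]$, and put $\varphi_0=0$. Either $N'=1$ or $N'\le N/32$. The right candidate is therefore chosen whenever $N|\delta_c|\le16\pi$ and $|\delta_f|<\pi/2$, and then $|\varphi_m|\le64|\delta_f|$. In every case $|\varphi_m|\le N|\delta_c|+64\pi$. By the two tail bounds, the exceptional event contributes an exponentially small amount to the sixth moment. Thus
\begin{equation}\label{eq:six}
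\E\,\varphi_m^6=\cO(n^{-3}).
\end{equation}

\emph{Main stage.} The remaining $M-3nd$ trials use $\ket{\psi_s}$. Undoing the pilot phases leaves $\sum_l\sqrt{p_l}e^{i\varphi_l}\ket l$. Let $\ket{f_1},\dots,\ket{f_d}$ be a real orthonormal basis of the complement of $\ket{\psi_s}$ in the span of the $\ket l$. For $\bm\sigma\in\{\pm1\}^d$ put $\ket{v_{\bm\sigma}}=\ket{\psi_s}+i\sum_k\sigma_k\ket{f_k}$. The operators $\Pi_{\bm\sigma}=2^{-d}\ket{v_{\bm\sigma}}\bra{v_{\bm\sigma}}$ sum to the identity on this span, and we use them as the measurement.

The vector $\ket{y_m}=\ket m/\sqrt{p_m}-\ket0/\sqrt{p_0}$ is orthogonal to $\ket{\psi_s}$ and has squared norm $(1+\sqrt d)^2$. From each outcome compute $Y_m=\frac12\sum_k\sigma_k\langle y_m|f_k\rangle$. Averaging over the signs gives
\[
\sum_{\bm\sigma}Y_m\Pi_{\bm\sigma}=\frac i2\big(\ket{y_m}\bra{\psi_s}-\ket{\psi_s}\bra{y_m}\big),\qquad\sum_{\bm\sigma}Y_m^2\Pi_{\bm\sigma}\le\frac{(1+\sqrt d)^2}4+\frac12\ket{y_m}\bra{y_m}.
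\]
Conditionally on the pilots, therefore,
\[
\E Y_m=\sum_lp_l\big[\sin(\varphi_m-\varphi_l)+\sin\varphi_l\big],\qquad\E Y_m^2\le\frac{(1+\sqrt d)^2+2\varphi_m^2}4 .
\]
By $|\sin x-x|\le|x|^3/6$, Minkowski's inequality and Eq.~\eqref{eq:six}, the conditional bias $\E Y_m-\varphi_m$ has mean square $\cO(n^{-3})$. Let $\bar Y_m$ be the sample mean, and set $\tilde\theta_m=\theta_m^{\rm p}+\bar Y_m/N$. For every $\bt$,
\[
N^2\,\E\,\delta_m^2\le\frac{1+\cO(1/n)}{4(\mu-3n)}+\cO(n^{-3})=\frac{1+\cO(\mu^{-1/2})}{4\mu}.
\]
Summing over $m$ proves Eq.~\eqref{eq:local}.

\section*{VI. The logarithmic cost of a repeated probe}

In this section $d$ and $N\ge2$ are fixed, constants may depend on them, and $M$ is large.

\emph{Lower bound on the error.} We use the notation of Section~III. For a repeated probe the fidelity is multiplicative, so Eq.~\eqref{eq:fid} improves to $B_m(t_m-t_0)\ge|\E e^{i\vv t\cdot\vv X}|^M$. Let $\kappa=\min_l\kappa_l$. For the minimising $l$ there is a $k$ with $\E\cos(2\pi kX_l/N)\ge1-\kappa/M$. Hence $\max_m\beta_m\ge(1-\kappa/M)_+^M$.

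The difference $4N^2\sin^2(\delta/2)-4\sin^2(N\delta/2)$ is nonnegative. It is at least $4$ for $\pi/N\le|\delta|\le\pi$, because $N\sin(\pi/2N)\ge\sqrt2$. Splitting the overlap integral into the arc $|\delta|<\pi/N$ and its complement gives $\beta_m^2\le4\Pr[|\delta_m|\ge\pi/N]$. With Eq.~\eqref{eq:tau} for $j=N$, we obtain
\[
N^2C_m\ge C_m^{(N)}+\beta_m^2\ge\frac1{4\tau_m/N^2+3/4}+\beta_m^2 .
\]
Average over $m$, using convexity and Eq.~\eqref{eq:budget}:
\[
\frac{4N^2p_0^2}d\,|\Delta\bt|^2\ge\frac1{M-\Gamma\kappa+3/(16p_0^2)}+\frac{4p_0^2}d\left(1-\frac\kappa M\right)_+^{2M}.
\]
Put $M_0=M-\Gamma\ln M+3/(16p_0^2)$. If $\kappa\ge\ln M$, the right-hand side is at least $1/M_0$. If $\kappa=\ln M-u$ with $0<u\le\ln M$, it is at least
\[
\frac1{M_0}-\frac{\Gamma u}{M_0^2}+\frac{2p_0^2}d\,\frac{e^{2u}}{M^2}\ge\frac1{M_0}-\cO(M^{-2}),
\]
uniformly in $u$. This proves that $V_{\rm rep}$ is at least the right-hand side of Eq.~\eqref{eq:rep}.

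\emph{The probe.} Let $\epsilon=(d+1)\ln M/2M$. We take the probe whose amplitudes are the square roots of the following distribution of $\vv X$. With probability $1-\epsilon$, choose a mode $l$ according to $p_l$ and put all the photons in it. With probability $\epsilon$, choose an ordered pair of distinct modes $(l,l')$ and a number $r\in\{0,\dots,N-1\}$ uniformly, and set $X_l=r$ and $X_{l'}=N-r$. Each mode belongs to the pair with probability $2/(d+1)$, and $\E[r(N-r)]=\gamma N^2$. Hence $\kappa_l=\ln M$ for all $l$.

Let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_d)$. Since $\sum_lX_l=N$, the number $1/(\Sigma^{-1})_{mm}$ is the minimum of $\E(\vv t\cdot\vv X)^2$ over $\vv t\in\mathbb R^{d+1}$ with $t_m-t_0=1$. At $\epsilon=0$ this quadratic form is $N^2\sum_lp_lt_l^2$. It is positive definite, and its minimiser is $t_m=\sqrt d\,p_0$, $t_0=-p_0$, with all other entries zero. Keeping this vector for small $\epsilon$ changes the minimum by only $\cO(\epsilon^2)$. By Eq.~\eqref{eq:budget} and the symmetry among the phase modes,
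\begin{equation}\label{eq:J}
J\equiv\frac{(\Sigma^{-1})_{mm}}M=\frac1{N^2p_0^2\,[M-\Gamma\ln M+o(1)]}.
\end{equation}
It remains to show that $\cE_m(\vv S)=J/4+\cO(M^{-2})$. From now on vectors have the $d$ components $1,\dots,d$.

\emph{Ratios of neighbouring probabilities.} Put $\vv z=(\vv n-\E\vv S)/\sqrt M$ and $\xi(\vv n)=(\Sigma^{-1}\vv z)_m/\sqrt M$. We claim that, uniformly for $|\vv z|\le\ln M$,
\begin{equation}\label{eq:ratio}
\ln\frac{P(\vv n+\vv e_m)}{P(\vv n)}=-\xi(\vv n)+\cO\!\left(\frac{1+|\vv z|^2}M\right).
\end{equation}
We use Cram\'er's tilting method~\cite{Petrov}. Reweight each trial by $e^{\vv h\cdot\vv X}$, with $\vv h$ chosen so that the tilted distribution $P_{\vv h}$ of $\vv S$ has mean $\vv n$. The vector $\vv X$ is bounded and $\Sigma$ stays close to an invertible matrix. The inverse function theorem thus gives $\vv h=\Sigma^{-1}\vv z/\sqrt M+\cO(|\vv z|^2/M)$. The ratio in Eq.~\eqref{eq:ratio} equals $e^{-h_m}P_{\vv h}(\vv n+\vv e_m)/P_{\vv h}(\vv n)$. It therefore suffices to prove
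\begin{equation}\label{eq:llt}
P_{\vv h}(\vv n)\ge c'M^{-d/2},\qquad P_{\vv h}(\vv n+\vv e_m)-P_{\vv h}(\vv n)=\cO(M^{-d/2-1})
\end{equation}
for some $c'>0$.

Fourier inversion gives $P_{\vv h}(\vv n+\vv y)=(2\pi)^{-d}\int\chi(\vv t)^Me^{-i\vv t\cdot\vv y}d\vv t$, where $\chi(\vv t)=\E_{\vv h}e^{i\vv t\cdot(\vv X-\vv n/M)}$. Tile the torus by the cubes $\vv t=2\pi\vv k/N+\vv s$, with $\vv k\in\{0,\dots,N-1\}^d$ and $\vv s\in[-\pi/N,\pi/N]^d$, and set $k_0=0$.

After tilting, the two-mode part of the mixture has weight $\epsilon[1+\cO(|\vv h|)]$. On every cube, the characteristic function of the one-mode part has modulus at most $1-3c|\vv s|^2$ for some $c>0$. That of the two-mode part has modulus at most $\Pr[k_l=k_{l'}]+\cO(|\vv s|+|\vv h|)$, where the probability refers to a uniform pair. If $\vv k\ne0$, at least $d$ of the $d(d+1)/2$ unordered pairs have $k_l\ne k_{l'}$. On such a cube,
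\[
|\chi|\le1-\frac{\ln M}M-2c|\vv s|^2+\cO(\epsilon|\vv s|+\epsilon|\vv h|)\le1-\frac{\ln M}M-c|\vv s|^2+\cO(\epsilon^2+\epsilon|\vv h|).
\]
Since $M(\epsilon^2+\epsilon|\vv h|)\to0$, we have $|\chi|^M\le2M^{-1}e^{-cM|\vv s|^2}$. These cubes contribute $\cO(M^{-d/2-1})$.

On the cube $\vv k=0$ we have $|\chi|^M\le e^{-cM|\vv s|^2}$, so the region $|\vv s|>M^{-1/3}$ is negligible. In the remaining ball,
\[
\chi^M=e^{-M\vv s^T\Sigma_{\vv h}\vv s/2}\,\big[1+\cO(M|\vv s|^3)\big],
\]
where $\Sigma_{\vv h}$ is the tilted covariance. This gives the first part of Eq.~\eqref{eq:llt}. In the second part the integrand has the extra factor $e^{-is_m}-1=-is_m+\cO(|\vv s|^2)$. The Gaussian times $s_m$ integrates to zero. The remainder is bounded by a multiple of $\int(|\vv s|^2+M|\vv s|^4)e^{-M\vv s^T\Sigma_{\vv h}\vv s/2}d\vv s=\cO(M^{-d/2-1})$. This proves Eq.~\eqref{eq:llt}, and hence Eq.~\eqref{eq:ratio}.

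\emph{Evaluation of the error.} Put $R(\vv n)=\sqrt{P(\vv n+\vv e_m)}-\sqrt{P(\vv n)}$ and $\eta=R+\frac12\xi\sqrt P$. For $|\vv z|\le\ln M$, Eq.~\eqref{eq:ratio} gives $\eta=\cO((1+|\vv z|^2)/M)\sqrt P$. The function $\xi$ is bounded wherever $\eta\ne0$. By Hoeffding's inequality, the region $|\vv z|>\ln M$ therefore contributes less than any inverse power of $M$ to $\sum\eta^2$. Hence $\sum\eta^2=\cO(M^{-2})$.

We have the exact identities
\[
\E\xi^2=J,\qquad\sum_{\vv n}\xi(\vv n)\,[P(\vv n+\vv e_m)-P(\vv n)]=-J,\qquad2R\sqrt P=P(\vv n+\vv e_m)-P(\vv n)-R^2 .
\]
Expanding $\sum\eta^2$ with their help gives
\[
\cE_m(\vv S)=\sum R^2=\frac J4+\sum\eta^2+\frac12\sum\xi R^2,\qquad\sum\xi R^2=\sum\xi\eta^2-\sum\xi^2\eta\sqrt P+\frac14\E\xi^3 .
\]
The variable $\xi(\vv S)$ is a sum of $M$ independent centred terms of size $\cO(1/M)$, so $\E\xi^3$ and $\E\xi^4$ are $\cO(M^{-2})$. By Cauchy-Schwarz, all three terms of $\sum\xi R^2$ are then $\cO(M^{-2})$. Thus $\cE(\vv S)=dJ/4+\cO(M^{-2})$, which with Eq.~\eqref{eq:J} completes the proof of Eq.~\eqref{eq:rep}.

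\end{document}
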